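# Local equilibrium and fragment ensembles for expanding Lennard-Jones systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact Liouville density of $N$ Lennard-Jones particles released from a trap is compared analytically with expanding statistical ensembles. Every local equilibrium, whatever its flow profile, underweights events with $M_c$ composite fragments by a factor of order at least $t^{3M_c}$. The bound holds in a much wider class of ensembles, where the smallest relative entropy is $3\langle M_c\rangle\log t$ to leading order. For all radial flow profiles, deviations remain when only positions are observed. A parameter-free gas of bound fragments has no such growing defect, and for wide traps it approximates the full distribution uniformly in time.

## I. Introduction

Hot atomic clusters and the sources formed in nuclear collisions break up in empty space. Both are routinely described by statistical models, although no container holds them [1,2]. In the nuclear case the products also carry a radial flow, which has been included in lattice and canonical calculations [3–5]. Equilibrium at freeze-out remains a working hypothesis of current models [6].

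Chomaz, Gulminelli and Juillet [7] showed that a Gibbs ensemble with Hubble flow describes exactly the expansion of an ideal gas of particles or clusters. Ison, Gulminelli and Dorso applied this ansatz to Lennard-Jones particles [8] and tested it against simulations with $N=147$ at four energies [9]. They found good global one-body averages but different fragmentation patterns. They proposed two remedies and left both open: to allow non-self-similar flows, or to apply the flow to clusters, as in Fisher's picture of condensation [10].

The rigorous literature treats neighbouring questions. Classical scattering theory shows that a system with finite-range forces separates into bound fragments [11,12]. Cluster distributions in cold, dilute equilibrium are governed by ground-state energies [13]. For the Boltzmann equation, which has no bound states, the collision kernel decides whether an expanding gas thermalizes [14,15]. I know of no result that bounds the accuracy of an expanding ensemble against the interacting $N$-body dynamics.

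This paper decides both proposals of Ref. [9] at late times, for any particle number and initial density. The fragment ensemble weights almost every event correctly up to a factor that stays bounded in time, and its total error is small for wide traps (Theorem 1). No choice of flow, temperature and density fields achieves this for events containing a composite fragment (Theorem 2). The deviations seen in configuration space are also unavoidable, and an explicit criterion identifies partitions that are missed (Theorem 3).

## II. The initial isobar ensemble

Consider $N\ge2$ particles of unit mass in $\mathbb R^3$, with state $z=(r,p)$ and energy

$$H=K+V,\qquad K=\tfrac12\sum_i|p_i|^2,\qquad V=\sum_{i<j}v(r_{ij}).$$

The potential $v$ is $4(r^{-12}-r^{-6})$, cut at $r_c=3$ and shifted to vanish there. Its minimum is $-\epsilon\approx-0.9945$, at $r_0=2^{1/6}$.

The force jumps at $r_c$. Trajectories cross the cutoff surfaces uniquely, conserving energy and phase volume, unless they meet one tangentially or two at once. These singular states have codimension two, so locally their $\delta$-neighbourhood has volume $O(\delta^2)$. Sampling at time steps $\delta$ shows that it is reached within a given time from a volume $O(\delta)$. The dynamics is therefore defined outside a null set, which is ignored below.

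The initial density is

$$\rho_0=Z_0^{-1}g(H)\,e^{-\lambda R^2},\qquad R^2=\sum_i|r_i|^2,\quad\lambda>0. \tag{1}$$

Here $g$ lies between two positive constants on a finite window $(E_-,E_+)$ and vanishes outside it. The window may be arbitrarily narrow, and represents the sorting of events by energy used in Ref. [9]. The exact density satisfies $\rho_t(z_t)=\rho_0(z_0)$. Both $\rho_t$ and the momenta are bounded uniformly in time. The symbols $P$ and $\langle\cdot\rangle$ refer to this exact ensemble.

Let $a$ be a partition of the particles into $|a|$ blocks. A block $B$ has size $n_B$, centre of mass $X_B$ and velocity $W_B$. Replacing each $r_i$ by the centre of its block gives a vector $x_a\in\mathbb R^{3N}$. The internal coordinates are $\xi_a=r-x_a$, and $R^2=|x_a|^2+|\xi_a|^2$. Dropping the interactions between blocks gives $V_a(\xi_a)$ and $H_a=K+V_a$. A block is *bound* if, evolving alone, its internal coordinates stay bounded for all later times.

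A *cluster* is a connected component of the graph $r_{ij}<r_c$. Let $e_n$ be the infimum of the potential energy of $n$ particles, so that $e_1,\dots,e_4=0,-\epsilon,-3\epsilon,-6\epsilon$. Assume $E_+>e_N$. Moving two configurations together until their nearest particles are at distance $r_0$ gives

$$e_{n+n'}\le e_n+e_{n'}-\epsilon. \tag{2}$$

A block with internal energy below $e_n+\epsilon$ therefore stays connected and is bound. If all blocks are connected, then $|\xi_a|<\ell:=N^{3/2}r_c$. A configuration with $m$ clusters has potential energy at least

$$U_m=\min_{n_1+\dots+n_m=N}\sum_je_{n_j},$$

and $U_m$ increases with $m$.

A model density $\sigma$ is compared with $\rho_t$ through the ratio $\sigma/\rho_t$ on actual events, and through

$$\Delta(\rho_t,\sigma)=1-\langle\min(1,\sigma/\rho_t)\rangle,\qquad D(\rho_t\|\sigma)=\langle\log(\rho_t/\sigma)\rangle. \tag{3}$$

The total variation distance $\Delta$ is the largest error made on any probability, and $D$ is the relative entropy. A bar denotes the marginal density of the positions. Constants $C,c>0$ never depend on $t$ or $\sigma$.

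## III. Comparison with the exact expansion

### A. Existence of a freeze-out time

The following lemma is a form of classical asymptotic completeness [11,12] and is not claimed as new. A proof for the present potential is included. It uses Graf's convex function [16].

**Lemma.** (i) Every trajectory has a partition $a$ and a finite time $T$ after which the blocks do not interact, have distinct velocities, and are bound.

(ii) One constant bounds the internal coordinates of almost all bound states.

*Proof.* Put $\nu_0=0$, $\nu_{k+1}=\nu_k+1+N(r_c+2\sqrt{\nu_k})^2$, and

$$F(r)=\max_a\big(|x_a|^2+\nu_{N-|a|}\big)^{1/2}.$$

Then $R^2\le F^2\le R^2+\nu_{N-1}$, and a maximizing partition with $k=N-|a|$ has $|\xi_a|^2\le\nu_k$. Its blocks are more than $r_c$ apart. Otherwise, merging two of them would lower $|x_a|^2$ by at most $N(r_c+2\sqrt{\nu_k})^2$ and raise the constant by more.

For a maximizer, $x_a(t)$ is thus locally affine in time. The continuous function $F(r(t))$ is touched from below at every time by a locally defined convex function, so it is convex. Consequently $R/t$ has a finite limit.

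Choose a limit point $w$ of $r(t)/t$ with the largest number of distinct components $w_i$, and let $a$ group the equal ones. Take a small closed ball $\mathcal U$ around $w$ in which components from different blocks stay apart. By maximality, every limit point in $\mathcal U$ has $\xi_a=0$. Along the late times at which $r/t\in\mathcal U$, the blocks therefore do not interact and $\xi_a/t\to0$.

Choose $t_j\to\infty$ with $r(t_j)/t_j\to w$ and $\dot x_a(t_j)\to w'$. Since velocities are bounded, there is $s_0>1$ such that

$$\frac{r(st_j)}{st_j}\to w'+\frac{w-w'}s,\qquad1\le s\le s_0.$$

All these limits have the same norm, which forces $w'=w$.

For $t\ge t_j$, as long as $r/t$ remains in $\mathcal U$, the vector $x_a/t$ is a convex combination of $x_a(t_j)/t_j$ and $\dot x_a(t_j)$. For large $j$ both are close to $w$ and $\xi_a/t$ is small, so $r/t$ never leaves $\mathcal U$. The blocks then move independently, with distinct velocities and $\xi_a=o(t)$. For one block in its rest frame, the function $F$ is convex and $o(t)$, hence nonincreasing. This proves (i).

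For (ii), consider the internal states of a block whose energy and future values of $|\xi|$ are at most $L$. This set has finite volume and is mapped into itself. Volume conservation shows that almost all its points also have a bounded past. On such an orbit $F$ is convex and bounded on the whole line, hence constant. A maximizer $a$ with several blocks would then require $\dot x_a=0$, which defines a null set. So the maximizer has one block, and $|\xi|^2\le\nu_{N-1}$. ∎

The blocks in (i) are the *fragments* of the event. Their number is $M=M_1+M_c$, where $M_1$ counts monomers and $M_c$ counts composite fragments. The vaporization probability $P_{\rm vap}=P(M_c=0)$ vanishes when $E_+\le0$.

### B. Energy sharing and collective flow

After freeze-out, $W_B$ and $b_B=X_B-tW_B$ are constant. Let $E_{\rm fl}=\langle\sum_Bn_B|W_B|^2/2\rangle$ be the final translational energy. The lemma and dominated convergence give

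$$\frac{\langle R^2\rangle}{t^2}\to2E_{\rm fl},\qquad\frac{\langle r\cdot p\rangle}t\to2E_{\rm fl},\qquad\Big\langle\sum_i\varphi(r_i/t)\,(p_i-r_i/t)\Big\rangle\to0$$

for every bounded continuous $\varphi$. The first two limits are the ideal-gas laws with the internal kinetic energy removed, as observed in Ref. [9]. The third says that the mean flow becomes Hubblian.

The events obey much stronger constraints than these averages. Let $\Gamma_a(t,L)$ be the set of states with

$$|p_i|,\ |\xi_a|,\ |b_B|\le L,\qquad|p_i|,\ |p_i+p_j|\ge1/L,$$

for all particles, pairs and blocks. Then

$$\lim_{L\to\infty}\ \sup_{t\ge1}P\big(\text{final partition }a,\ z_t\notin\Gamma_a(t,L)\big)=0. \tag{4}$$

Indeed, the first three quantities are bounded along each trajectory with final partition $a$. The coordinates $(b_B,\xi_a,p)$ have a constant Jacobian. With the upper bounds fixed, the states violating a lower bound $1/L$ therefore have volume $O(L^{-3})$, uniformly in $t$. Since $\rho_t$ is bounded, (4) follows.

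For fixed $L$, the positions in $\Gamma_a$ fill a volume at most $Ct^{3M}$. At given positions, the total momentum of each block lies in a ball of radius $NL/t$.

### C. Statistical treatment in terms of fragments

Let $\chi_a$ equal one if all blocks of $a$ are bound, and zero otherwise. Following the suggestion of Ref. [9], define

$$\sigma_t^{\rm fr}=\frac1{Z_{\rm fr}}\sum_as_t^a,\qquad s_t^a=g(H_a)\,\chi_a\exp\Big[-\lambda\sum_{B\in a}n_B|X_B-tW_B|^2\Big]. \tag{5}$$

Each term is an ideal expanding gas in the sense of Ref. [7], transported exactly by the flow of $H_a$. By part (ii) of the lemma, its integral is $z_a\lambda^{-3|a|/2}$, with $z_a$ finite and independent of $t$ and $\lambda$.

Moreover, $z_a>0$ exactly when $\sum_Be_{n_B}<E_+$. To see the sufficiency, take the blocks near their ground states, where they are bound by (2), and reach the window by adding translational energy. Such a partition is called *open*.

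**Theorem 1.** (i) For any $\lambda>0$, along almost every trajectory, $\sigma_t^{\rm fr}/\rho_t$ eventually stays between two positive constants, which depend on the trajectory. For any times $t_j\to\infty$ and any phase-space sets $S_j$,

$$\rho_{t_j}(S_j)\to0\quad\Longleftrightarrow\quad\sigma_{t_j}^{\rm fr}(S_j)\to0. \tag{6}$$

Every open partition is the final partition with positive probability.

(ii) There is a constant $C$, depending only on $N$ and $g$, such that

$$\sup_{t\ge0}\Delta(\rho_t,\sigma_t^{\rm fr})\le C\lambda. \tag{7}$$

Property (6) is mutual contiguity in Le Cam's sense. It means that the model and the dynamics agree on which configurations become negligible.

*Proof of (i).* Both densities are bounded uniformly in $t$. On a true trajectory with final partition $a$, $\rho_t$ is a positive constant, and so is $s_t^a$ for $t\ge T$. This bounds the ratio. The inequality

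$$\rho_t(S)\le P(\sigma_t^{\rm fr}/\rho_t<\delta)+\sigma_t^{\rm fr}(S)/\delta$$

then gives one direction of (6).

Conversely, sample $\sigma_t^{\rm fr}$ by drawing $a$ and an initial state with weight $s_0^a$, then evolving with $H_a$. The blocks are bound and almost surely have distinct velocities. The path therefore eventually coincides with a true trajectory whose energy lies in the window. On that trajectory $\rho_t$ is a positive constant, because $\rho_0$ is positive throughout the window. Exchanging the two densities in the inequality above completes (6). For open $a$, these trajectories have final partition $a$ and fill a positive volume, which proves the last claim.

*Proof of (ii).* We may take $\lambda\le1$. Let $k\le N$ be the largest integer with $U_k<E_+$. Terms with $|a|>k$ vanish, and no allowed state has more than $k$ clusters. Also $Z_{\rm fr}\ge c\lambda^{-3k/2}$. The terms with $|a|<k$ have total mass $O(\lambda^{3/2})Z_{\rm fr}$. So does the part of $Z_0\rho_0$ with fewer than $k$ clusters.

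Now let $|a|=k$ and $H_a<E_+$. No block can ever be disconnected under the flow of $H_a$, since this would require $V_a\ge U_{k+1}\ge E_+$. Hence $\chi_a=1$ and $|\xi_a|<\ell$ at all times.

Let $\Omega_a$ consist of those states for which the straight paths of the centres stay more than $2\ell+r_c$ apart for all $t\ge0$. On $\Omega_a$ the flows of $H$ and $H_a$ agree, and the clusters are the blocks of $a$. In particular, these sets are disjoint.

Under $s_0^a$ the centres are Gaussian with variance of order $1/\lambda$, and are independent of the velocities. Two centres can approach within $2\ell+r_c$ only if their separation, projected perpendicular to their relative velocity, lies in a disc of that radius. The complement of $\Omega_a$ thus carries a fraction $O(\lambda)$ of $s_0^a$.

On all states whose clusters form the partition $a$,

$$Z_0\rho_0=s_0^a\,e^{-\lambda|\xi_a|^2}=s_0^a\,[1+O(\lambda)].$$

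Both unnormalized ensembles therefore equal $\sum_{|a|=k}1_{\Omega_a}s_0^a$ up to an $L^1$ error $O(\lambda)Z_{\rm fr}$. The common part evolves identically in both, and transport does not increase the errors. Normalizing gives (7). ∎

### D. Deviations from local equilibrium

The other proposal of Ref. [9] leads to densities of the form

$$G(H)\exp\Big\{-\sum_i\beta(r_i)\Big[\tfrac12|p_i-h(r_i)|^2+\tfrac12\sum_{j\ne i}v(r_{ij})+\phi(r_i)\Big]\Big\}, \tag{8}$$

with arbitrary energy constraint $G$, flow $h$, inverse temperature $\beta$ and confining field $\phi$. All of these belong to the class $\mathcal L$ of probability densities

$$\sigma=A(r;|p_1|,\dots,|p_N|)\prod_if_i(r;p_i), \tag{9}$$

where $A$ and $f_i$ are arbitrary nonnegative measurable functions. This class allows any correlations between positions and any non-Maxwellian velocity profile. The functions may be refitted at every time.

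**Theorem 2.** For every $\eta>0$ there is $C$ such that, for all $t\ge1$ and $\sigma\in\mathcal L$,

$$P\big(\sigma/\rho_t>Ct^{-3M_c}\big)\le\eta. \tag{10}$$

The exponent is attained in $\mathcal L$. Moreover,

$$\liminf_{t\to\infty}\ \inf_{\sigma\in\mathcal L}\Delta(\rho_t,\sigma)\ge1-P_{\rm vap}, \tag{11}$$

$$\lim_{t\to\infty}\frac1{\log t}\inf_{\sigma\in\mathcal L}D(\rho_t\|\sigma)=3\langle M_c\rangle. \tag{12}$$

*Proof.* Divide each $f_i$ by its average over the direction of $p_i$, and absorb the averages in $A$. Where an average is zero or infinite, $\sigma$ vanishes almost everywhere, and we set $f_i=1$, $A=0$. Each $f_i$ now has spherical average one, and $\int A\,dr\,dp=1$. Fix $a$ and $L$, and integrate each factor over $\Gamma=\Gamma_a(t,L)$.

Suppose first that $i$ lies in a composite block. At fixed $r$ and $p_i$, every block has another momentum confined to a ball of radius $NL/t$. The other momenta thus fill a volume at most $Ct^{-3M}$. The integral of $f_i$ over $|p_i|\le L$ is a constant, and the positions contribute $Ct^{3M}$. Hence

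$$\int_\Gamma f_i\le C. \tag{13}$$

If $i$ is a monomer, the other momenta contribute $Ct^{-3(M-1)}$. The momentum $p_i$ lies in a spherical shell of thickness $2L/t$, over which $f_i$ integrates to at most $C/t$. Hence

$$\int_\Gamma f_i\le Ct^2. \tag{14}$$

Under the probability density $A$, the directions of the momenta are independent and uniform, given all positions and speeds. A monomer satisfies its constraint with probability at most $Ct^{-2}$, because its speed is at least $1/L$. In a composite block choose two particles. The density of $y=p_i+p_j$ on its support is

$$\big(8\pi|p_i||p_j||y|\big)^{-1},$$

which is bounded on $\Gamma$. The block therefore satisfies its constraints with probability at most $Ct^{-3}$. Different blocks are independent, so

$$\int_\Gamma A\le Ct^{-2M_1-3M_c}. \tag{15}$$

Put $\theta=1/(N+1)$. Hölder's inequality, the bounds (13)–(15) and the boundedness of $\rho_t$ give

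$$\big\langle1_\Gamma\,(\sigma/\rho_t)^\theta\big\rangle\le C\int_\Gamma\sigma^\theta\le Ct^{-3M_c\theta}.$$

Markov's inequality and (4), summed over $a$, prove (10). Equation (11) then follows from (3).

The negative part of $\log(\rho_t/\sigma)$ has mean at most $\langle\sigma/\rho_t\rangle\le1$. Thus (10) also gives

$$D(\rho_t\|\sigma)\ge3(\langle M_c\rangle-N\eta)\log t-C,$$

which is the lower bound in (12).

For the upper bound, let $\gamma$ be the standard Gaussian density on $\mathbb R^3$ and take

$$\sigma_t^*\propto\sum_at^{-3|a|}e^{-|x_a|^2/t^2-|\xi_a|^2}\ \prod_i\big[\gamma(p_i)+t^3\gamma(r_i-tp_i)\big].$$

This density belongs to $\mathcal L$, and its normalization does not depend on $t$. Along each trajectory it is at least a positive constant times $t^{-3M+3M_1}=t^{-3M_c}$, so the exponent is attained. Keeping only the all-monomer term and the factors $\gamma(p_i)$ gives

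$$-\log\sigma_t^*(z_t)\le3N\log t+C\big(1+R(0)^2\big).$$

This integrable bound allows the reverse Fatou lemma to be applied to $\log(\rho_t/\sigma_t^*)/\log t$, which proves (12). ∎

The Hubble ansatz, proportional to $g(H)\exp(-\lambda\sum_i|r_i-tp_i|^2)$, has a bounded partition sum. It therefore already gives a nonvanishing relative weight to every vaporization event. By (10), non-self-similar flows cannot enlarge this set of events.

The contrast is strongest for $E_+\le0$. The error $\Delta$ of every local equilibrium then tends to its largest possible value, one, while the fragment ensemble obeys (7) at all times.

### E. Deviations in configuration space

Theorem 2 involves the momenta, whereas the discrepancies reported in Ref. [9] appear already in the positions. Two classes of position densities are relevant.

Suppose a weight depends only on $K$, $V$, $R$ and $r\cdot p$. Integrating over momenta gives

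$$\bar\sigma=\Psi(V,R). \tag{16}$$

This covers the static and Hubble ensembles of Refs. [8,9], canonical or microcanonical, with any parameters.

More generally, take $G(H)e^{-\beta V}\prod_if(r_i,p_i)$ with $f$ invariant under rotations. This allows any radial profile of flow, density and kinetic temperature, and gives

$$\bar\sigma=\Psi(V;|r_1|,\dots,|r_N|). \tag{17}$$

In both classes $\Psi$ is now arbitrary. For $u>e_N$ with $u\ne0$, let $m(u)$ be the largest $m\le N-1$ such that $U_m<u$, and put $m(0)=N$. This is the highest multiplicity available at potential energy $u$. Call a partition with $M<N$ *over-fragmented* if

$$\sum_Be_{n_B}\ge U_{M+1}. \tag{18}$$

**Theorem 3.** (i) For every $\eta>0$ there are $C$ and $t_1$ such that every density (16) satisfies, for $t\ge t_1$,

$$P\big(\bar\sigma/\bar\rho_t>Ct^{-3[m(V)-M]}\big)\le\eta, \tag{19}$$

where $V$ is evaluated at time $t$. The exponent is attained in this class. In particular,

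$$\liminf_{t\to\infty}\ \inf_\Psi\Delta(\bar\rho_t,\bar\sigma)\ge P(\text{the final partition is over-fragmented}). \tag{20}$$

(ii) If $N\ge5$ and $E_+>e_{N-4}$, the left side of (20) is strictly positive even when the infimum runs over the class (17).

*Proof of (i).* Let $\mu$ be Lebesgue measure on $(e_N,\infty)$ plus a unit mass at zero. On each region with a fixed nonempty set of interacting pairs, $V_a$ is a nonconstant rational function, so its critical set is null. With no interacting pair, $V_a=0$. The image under $V_a$ of Lebesgue measure on any ball of internal coordinates therefore has a density with respect to $\mu$.

For $m<N$, choose $a$ attaining $U_m$ and use the ball $|\xi_a|<\ell$. With collision points removed, this ball is connected, and $V_a$ takes on it every value above $U_m$. The image density is positive almost everywhere on $(U_m,\infty)$. Otherwise some compact set $J$ of positive length would have a null preimage. The locally Lipschitz function $|J\cap(-\infty,V_a]|$ would then have zero gradient almost everywhere without being constant, which is impossible.

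For large $|x_a|$, at least half the directions of $x_a$ keep all blocks out of range, so that $V=V_a$. At fixed $\xi_a$, the radial volume element is $|x_a|^{3m-2}R\,dR\ge cR^{3m-1}dR$. For $m=N$ the same estimate holds with $V=0$. Normalization of $\bar\sigma$ thus gives

$$\int\mu(du)\,q(u)\int_{R_1}^\infty\Psi(u,R)\,R^{3m(u)-1}\,dR\le1, \tag{21}$$

where $q>0$ almost everywhere for $\mu$, and neither $q$ nor $R_1$ depends on $\Psi$.

Now retain the true events with final partition $a$ for which $z_t\in\Gamma_a(t,L)$, $t\ge T$ and $R\ge t/L$. The limit of $R/t$ is positive because the total momentum is almost surely nonzero. By (4), the discarded probability is therefore small for large $L$ and $t$.

The retained events have a position density $\rho'\le Ct^{-3M}$. In the radial coordinates used above, their distribution of $(u,\tau)=(V,R/t)$ is dominated by a fixed finite measure. That measure is absolutely continuous with respect to $\mu(du)\,d\tau$ and is supported in a range $1/L\le\tau\le L'$.

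In that range, for large $t$, (21) shows that the set where $\Psi(u,t\tau)>Yt^{-3m(u)}$ has measure at most $1/Y$ for the fixed weight $q(u)\tau^{3m(u)-1}\mu(du)\,d\tau$. By absolute continuity, its probability tends to zero as $Y\to\infty$, uniformly in $t$ and $\Psi$.

The retained positions fill a volume at most $Ct^{3M}$. Those with $\bar\rho_t<\delta t^{-3M}$ thus have probability at most $C\delta$. The last two estimates prove (19). A retained over-fragmented event almost surely has $V>U_{M+1}$, hence $m(V)>M$. This gives (20).

To attain the exponent, take $\Psi\propto t^{-3m(V)}e^{-R^2/t^2}$. Its partition sum is bounded, because configurations with $k$ clusters have weighted volume $O(t^{3k})$ and almost all satisfy $m(V)\ge k$. Retained events with $\rho'<\delta\bar\rho_t$ have probability at most $\delta$. On the others $\bar\rho_t\le Ct^{-3M}/\delta$, so that $\bar\sigma/\bar\rho_t\ge ct^{-3[m(V)-M]}$.

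*Proof of (ii).* Let $S_t$ be the set of configurations in which:

- the pairs $\{1,2\}$ and $\{3,4\}$ are out of range of each other and of all other particles;
- each pair has separation in $(r_0,r_c)$ and potential energy in $(-\epsilon/3,0)$;
- the radii $s_i=|r_i|$ satisfy $s_1,\dots,s_4\ge\sqrt t$ and $|s_1-s_2|<r_0$.

Fix these four radii and the positions $r_5,\dots,r_N$. For uniform directions, $r_{12}$ has density $r_{12}/(2s_1s_2)$ on $[|s_1-s_2|,s_1+s_2]$, and similarly for $r_{34}$. On the part of $(r_0,r_c)$ where $v>-2\epsilon/3$, the derivative $v'$ lies between positive constants. Restricted to $S_t$, the energy $u=v(r_{12})+v(r_{34})$ therefore has density at most $C/(s_1s_2s_3s_4)$ on $(-2\epsilon/3,0)$.

Compare the configurations with the same radii in which $\{1,2\}$ is an isolated pair of energy $u$, while 3 and 4 are isolated monomers. Given $r_{12}$, isolation fails with probability $O(1/t)$. For large $t$, their density in $u$ is thus at least $c/(s_1s_2)$ throughout the same interval. At equal $u$, the weight (17) is the same for both kinds of configuration. It follows that $\bar\sigma(S_t)\le C/t$ for every $\Psi$.

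Consider now the term of (5) with blocks $\{1,2\}$, $\{3,4\}$ and $\{5,\dots,N\}$. Its law in the variables $b_B$, $W_B$ and the internal states does not depend on time. Since $E_+>e_{N-4}$, it gives positive weight to bound dimers that meet the second condition and satisfy

$$|(r_1-r_2)\cdot W_{\{1,2\}}|<r_0\,|W_{\{1,2\}}|.$$

Almost every such point lies in $S_t$ for large $t$. Hence $\liminf\sigma_t^{\rm fr}(S_t)>0$, and (6) gives $\liminf\rho_t(S_t)>0$. ∎

Since $U_{M+1}\le e_{N-M}$, criterion (18) holds whenever one drop of $N-M$ particles can bind at least as strongly as all the actual fragments together. The ensemble then gains volume by forming that drop and releasing the remaining particles. This agrees with the pattern of Ref. [9], where the statistical calculations keep a central drop and the dynamics produces many fragments of similar size.

The criterion also holds for every event containing three dimers, since $3e_2=e_3$, or two trimers, since $2e_3=e_4$. For $N=147$, Eq. (2) gives $e_{141}\le35e_4<-200$. The partition $(141,2,2,2)$ is therefore open at all four energies of Ref. [9], and both parts of Theorem 3 give a strictly positive error there.

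## IV. Conclusions

The agreement of one-body averages and the disagreement of configurations, found numerically in Ref. [9], are exact late-time properties of the model. Non-self-similar flows do not remove the disagreement. Every ensemble of the form (9) loses a factor of order at least $t^3$ for each composite fragment, and radial flow profiles fail even on positions alone.

Applying the flow to bound fragments removes this growing error at any initial density. For wide traps it gives the whole $N$-body distribution to accuracy $O(\lambda)$ at all times.

The results concern fixed $N$, a finite cutoff and an energy window of nonzero width. They do not estimate the freeze-out time, so they do not say how early the late-time behaviour sets in. For a dense source, Theorem 1 identifies which configurations occur but does not give the numerical fragment yields, which remain to be determined.
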